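\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Li}{Li}
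\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[The Chabauty--Kim Equations over $\bQ(\zeta_8)$]{A Short Derivation of the Polylogarithmic Chabauty--Kim Equations over $\bQ(\zeta_8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Li and Lüdtke found equations for the polylogarithmic Chabauty--Kim loci of $\bP^1\smallsetminus\{0,1,\infty\}$ over $\bZ[\zeta_8,1/2]$ in depth at most~$4$. We give a shorter proof of their theorem. Half of the Galois eigencomponents of the $p$-adic period element are shown to be free generators of the motivic Lie algebra. The localisation map is therefore a graph in every depth, and its equations follow from a sign rule, with no elimination of variables. We also prove that six explicit $S$-integral points determine all the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

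Let $X=\bP^1\smallsetminus\{0,1,\infty\}$, let $K$ be a number field and let $S$ be a finite set of primes of~$K$. The points of $X(\cO_{K,S})$ are the solutions of the $S$-unit equation, of which there are finitely many by Siegel and Mahler. The Chabauty--Kim method \cite{Kim05} encloses them in $p$-adic analytic subsets of $X(\cO_K\otimes\bZ_p)$. The most accessible of these are the \emph{polylogarithmic Chabauty--Kim loci} $X(\cO_K\otimes\bZ_p)_{S,\PL,N}$, indexed by a depth $N\geq1$.

The motivic form of the method \cite{Had11,DCW16,DC20} has produced explicit equations for such loci, mainly over~$\bQ$; see \cite{DCW16,CDC20}, and \cite{CDCL26} for quotients beyond the polylogarithmic one. Li and Lüdtke \cite{LL26} brought the action of $\Gal(K/\bQ)$ into play and treated quadratic fields. Building on this, Kim, Li and Lüdtke \cite{KLL26} treated the case
\[ K=\bQ(\zeta),\qquad \zeta=\zeta_8,\qquad S=\{(1-\zeta)\}, \]
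which we fix from now on. The purpose of this paper is to simplify the proof of their main theorem.

Put $i=\zeta^2$ and $\beta=1+\zeta+\zeta^{-1}=1+\sqrt2$. The group $G=\Gal(K/\bQ)$ consists of
\[ g_1=1,\quad g_2=\sigma_+,\quad g_3=\sigma_i,\quad g_4=\sigma_+\sigma_i,\qquad\text{where } \sigma_+\zeta=\zeta^{-1},\ \ \sigma_i\zeta=-\zeta. \]
Let $p$ split completely in $K$, choose $\fp_1\mid p$, and put $\fp_j=g_j^*\fp_1$. We regard $K$ as a subfield of $K_{\fp_1}=\bQ_p$. Then $X(\cO_K\otimes\bZ_p)=X(\bZ_p)^4$, and an $S$-integral point $z$ gives the quadruple $(g_jz)_j$. In terms of Coleman's polylogarithms and the Bernoulli numbers $\mathrm B_k$ (with $\mathrm B_1=-\frac12$), let
\[ L_n(z)=\sum_{k=0}^{n-1}\frac{\mathrm B_k}{k!}\log(z)^k\Li_{n-k}(z),\qquad \lambda_n^\pm=L_n(\zeta)\pm L_n(-\zeta). \]
For $(z_1,\dots,z_4)\in X(\bZ_p)^4$, denote by $X_j,Y_j,Z_j,W_j,V_j$ the values of $\log,L_1,L_2,L_3,L_4$ at $z_j$, and abbreviate
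\begin{gather*}
X^\pm=X_1\pm X_3,\qquad Z^+=Z_1+Z_3,\qquad Z^-=Z_1+Z_4,\qquad W^\pm=W_1+W_2\pm(W_3+W_4),\\
\Delta=X_1Y_3-X_3Y_1,\qquad D=Z_1+Z_2.
\end{gather*}

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{KLL26}}]\label{thm:main}
Assume that $L_2(\beta)\neq0$ and that $\lambda_n^\pm\neq0$ for $n=2,3,4$. There are constants $c_2,c_{3,1},\dots,c_{3,4},c_{4,1},\dots,c_{4,7}\in\bQ_p$ such that, for $1\leq N\leq4$, a quadruple lies in $X(\cO_K\otimes\bZ_p)_{S,\PL,N}$ if and only if it satisfies the first $N$ of the following systems:
\begin{gather}
X_1=X_2,\quad X_3=X_4,\quad Y_1=Y_2,\quad Y_3=Y_4;\tag{E1}\label{E1}\\[1mm]
Z_1+Z_2+Z_3+Z_4=0,\qquad D=c_2\Delta;\tag{E2}\label{E2}\\[1mm]
\left\{\begin{aligned}
W_1-W_2+W_3-W_4&=c_{3,1}X^+Z^++c_{3,2}X^-Z^-,\\
W_1-W_2-W_3+W_4&=c_{3,3}X^-Z^++c_{3,4}X^+Z^-;
\end{aligned}\right.\tag{E3}\label{E3}\\[1mm]
\left\{\begin{aligned}
V_1+V_2+V_3+V_4&=c_{4,1}X^+W^++c_{4,2}X^-W^-+c_{4,3}X^+X^-D,\\
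V_1+V_2-V_3-V_4&=c_{4,4}X^-W^++c_{4,5}X^+W^-+c_{4,6}(X^-)^2D+c_{4,7}(X^+)^2D.
\end{aligned}\right.\tag{E4}\label{E4}
\end{gather}
The constants are the unique solution of the linear equations obtained by substituting the $S$-integral points $2$, $1-\zeta$, $1-\zeta\beta$, $1-i\beta$, $\beta^2$ and $-\beta^2$. The assumptions hold if the $p$-adic period conjecture does.
\end{theorem}

In \cite{KLL26} the assumptions are also checked by computer for $p<200$, and the equations are solved numerically for these primes. We do not repeat those machine computations.

We now compare the two proofs. The one in \cite{KLL26} determines the $G$-module structure of the $K$-groups of $K$ and lifts eigenbases to generators of the motivic Lie algebra. It expands the period elements in a basis of the Goncharov quotient and writes out the localisation map in coordinates. Then, in each of the depths $2$, $3$ and $4$, it eliminates these coordinates and shows that certain coefficients of the expansion are nonzero.

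We let the period elements supply the generators. In each degree they have four eigencomponents under $G$. One evaluation at the point $\zeta$ shows, for all degrees at once, that two of the four can be taken as free generators (Lemma~\ref{lem:free}). The other two are then Lie polynomials in these generators, and \emph{those Lie identities are already the equations of the locus} (Proposition~\ref{prop:graph}). This replaces all the steps just listed; of the $K$-groups we need only the ranks. After the definitions are recalled in \S\ref{sec:setup}, the whole derivation of \eqref{E1}--\eqref{E4} is contained in \S\ref{sec:equations}.

Several ideas are taken from earlier work. The Galois symmetry of the period elements is due to \cite{LL26}. The use of $\zeta$ and $\beta$ as test points comes from \cite{KLL26}, and the merging of terms of equal Galois type in \cite[\S\S4.5--4.6]{KLL26} is a precursor of our choice of generators. No result of these two papers is assumed.

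The last two sentences of Theorem~\ref{thm:main} are proved in \S\ref{sec:constants}, on which \S\ref{sec:equations} does not depend. Finding coefficients from known points is a standard device, see e.g.\ \cite{Bro17}, and in depth~$3$ our points are those of \cite{KLL26} up to conjugation and inversion. We add a proof that the linear system has full rank for every $p$ satisfying the assumptions.

\section{Motivic Chabauty--Kim over \texorpdfstring{$\bQ(\zeta_8)$}{Q(zeta8)}}\label{sec:setup}

We recall the definition of the loci, following \cite{DCW16,DC20} and the conventions of \cite[\S2]{KLL26}. Fix a finite depth $N\geq1$. We use positive gradings, so that $\bQ(n)$ has degree~$n$.

\subsection{The two Lie algebras}
Let $U$ be the unipotent radical of the Tannaka group of the category $\MT(\cO_{K,S})$ of mixed Tate motives, for the fibre functor $\omega(M)=\bigoplus_n\Hom(\bQ(n),\gr^W_{-2n}M)$. Its graded Lie algebra is free, with $\dim K_{2n-1}(\cO_{K,S})\otimes\bQ$ generators in degree~$n$ \cite[\S\S1--2]{DG05}. This dimension is $2$ for every $n\geq1$, by Dirichlet's unit theorem and Borel's theorem \cite{Bor74}, since $K$ has two complex places and no real place, and $\#S=1$. Let $\Lg=\Lg_1\oplus\dots\oplus\Lg_N$ be this Lie algebra, truncated above degree $N$ and tensored with~$\bQ_p$.

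Any homogeneous elements which give a basis of $\Lg/[\Lg,\Lg]$ generate $\Lg$ freely, among graded Lie algebras vanishing above degree~$N$. Indeed, they generate $\Lg$ by induction on the degree, and the resulting surjection from the free object is bijective because the dimensions agree.

The depth-$N$ polylogarithmic quotient $\Pi$ of the motivic fundamental group of $X$ at $\vec1_0$ has Lie algebra $\bQ(1)\ltimes\bigoplus_{n=1}^N\bQ(n)$; see \cite[\S16]{Del89} or \cite[\S2.1]{DC20}. Thus $\Lh=\omega(\Lie\Pi)\otimes\bQ_p$ has a basis $e_0,e_1,\dots,e_N$, with $e_0$ in degree~$1$ and $e_n$ in degree $n$ for $n\geq1$, such that
\[ [e_0,e_n]=e_{n+1},\qquad [e_m,e_n]=0\qquad(m,n\geq1;\ e_{N+1}=0). \]

\subsection{The Chabauty--Kim locus}
The Selmer scheme is the scheme of $\bG_m$-equivariant cocycles $U\to\omega(\Pi)$. As $\Lie\Pi$ is a sum of Tate objects, $U$ acts trivially on it, so over $\bQ_p$ this is the scheme $\Hom_{\gr}(\Lg,\Lh)$ of graded Lie algebra homomorphisms. Each $\fp_j$ has a period point $\eta_j\in U(\bQ_p)$ \cite{CU13}. Let $\eps_j\in\Lg$ be its logarithm. The localisation map is
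\[ \loc_p\colon\Hom_{\gr}(\Lg,\Lh)\longrightarrow\Lh^4,\qquad \xi\longmapsto(\xi(\eps_1),\dots,\xi(\eps_4)). \]

The local Kummer map sends $z\in X(\bZ_p)$ to $\exp(v)\exp(\log(z)e_0)$, where $v=\sum_{n\geq1}\Li_n(z)e_n$. Since $v$ lies in an abelian ideal, the logarithm of this product is $\log(z)e_0+\frac{T}{e^T-1}v$ with $T=\log(z)\ad(e_0)$, which is
\[ \ell(z)=\log(z)e_0+\sum_{n=1}^NL_n(z)e_n. \]
By definition, $X(\cO_K\otimes\bZ_p)_{S,\PL,N}$ is the set of quadruples $(z_j)_j$ for which $(\ell(z_j))_j$ lies in the scheme-theoretic image of $\loc_p$.

The path torsor of a point $z\in X(\cO_{K,S})$ gives a homomorphism $\xi_z\in\Hom_{\gr}(\Lg,\Lh)$, defined over~$\bQ$. The commutativity of the Chabauty--Kim diagram is the formula
\begin{equation}\label{eq:kummer}
\xi_z(\eps_j)=\ell(g_jz)\qquad(j=1,\dots,4).
\end{equation}
In particular the locus contains $X(\cO_{K,S})$.

\subsection{The Galois action on the period elements}
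The following fact, observed in \cite{LL26}, is transport of structure.

\begin{lemma}\label{lem:galois}
The group $G$ acts on $\Lg$ by graded Lie algebra automorphisms, and $\eps_j=g_j\eps_1$.
\end{lemma}

\begin{proof}
Since $S$ is $G$-stable, base change along $g\in G$ is a tensor autoequivalence $g_*$ of $\MT(\cO_{K,S})$. It preserves the Tate objects and the weight filtration, so $\omega(g_*M)=\omega(M)$ as graded spaces. Hence $(gu)_M=u_{g_*M}$ defines an action of the abelian group $G$ on $U$ which respects the grading. The period point of an embedding $\iota\colon K\to\bQ_p$ acts on $\omega(M)\otimes\bQ_p$ by comparing the Frobenius and Hodge splittings of the weight filtration, on the filtered $\varphi$-module attached to the base change of $M$ along~$\iota$. The base change of $g_*M$ along $\iota$ is that of $M$ along $\iota g$. Therefore $g_j\eta_1=\eta_j$.
\end{proof}

\section{Deriving the equations}\label{sec:equations}

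\subsection{Free generators from the period elements}
Let $u=(u_1,\dots,u_4)$ be a quadruple in a graded vector space, and write $u_{j,n}$ for the degree-$n$ part of $u_j$. We make the invertible linear change of coordinates
\begin{align*}
A_n^\pm(u)&=\bigl(u_{1,n}-(-1)^nu_{2,n}\bigr)\pm\bigl(u_{3,n}-(-1)^nu_{4,n}\bigr),\\
B_n^\pm(u)&=\bigl(u_{1,n}+(-1)^nu_{2,n}\bigr)\pm\bigl(u_{3,n}+(-1)^nu_{4,n}\bigr).
\end{align*}
Let $a_n^\pm,b_n^\pm\in\Lg_n$ be these coordinates for the quadruple $(\eps_1,\dots,\eps_4)$. By Lemma~\ref{lem:galois}, $\sigma_+$ permutes the $\eps_j$ by $(12)(34)$ and $\sigma_i$ permutes them by $(13)(24)$. Hence
\begin{equation}\label{eq:signs}
\sigma_+a_n^\pm=(-1)^{n+1}a_n^\pm,\qquad\sigma_+b_n^\pm=(-1)^nb_n^\pm,\qquad\sigma_ia_n^\pm=\pm a_n^\pm,\qquad\sigma_ib_n^\pm=\pm b_n^\pm.
\end{equation}

\begin{lemma}\label{lem:free}
If $\lambda_n^\pm\neq0$ for $2\leq n\leq N$, then the elements $a_n^\pm$ $(1\leq n\leq N)$ freely generate $\Lg$.
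\end{lemma}

\begin{proof}
The numbers $\lambda_1^+=-\log(1-i)=-\frac12\log2$ and $\lambda_1^-=\log\frac{1+\zeta}{1-\zeta}=\log(i\beta)=\log\beta$ are also nonzero, since $2$ and $\beta$ are not roots of unity. At a root of unity $z\neq1$ we have $\log z=0$ and $L_n(z^{-1})=(-1)^{n+1}L_n(z)$ \cite[Proposition~6.4]{Col82}. The conjugates of $\zeta$ are $\zeta,\zeta^{-1},-\zeta,-\zeta^{-1}$, so \eqref{eq:kummer} gives
\begin{equation}\label{eq:test}
\xi_\zeta(a_n^\pm)=2\lambda_n^\pm e_n\neq0\qquad(1\leq n\leq N).
\end{equation}
In particular $a_1^+$ and $a_1^-$ are nonzero. They have different eigenvalues under $\sigma_i$, so they span~$\Lg_1$. By \eqref{eq:test} and the grading, $\xi_\zeta$ then takes values in the abelian Lie algebra spanned by $e_1,\dots,e_N$, and so it kills $[\Lg,\Lg]$. Now \eqref{eq:test} shows that $a_n^+$ and $a_n^-$ remain nonzero in the two-dimensional space $(\Lg/[\Lg,\Lg])_n$. Having different eigenvalues, they form a basis of it.
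\end{proof}

\subsection{The image of the localisation map}
Call an iterated bracket of $a_{n_1}^{s_1},\dots,a_{n_k}^{s_k}$ \emph{of type $(n,s)$} if
\[ k\text{ is even},\qquad n_1+\dots+n_k=n,\qquad s_1\cdots s_k=s. \]

\begin{proposition}\label{prop:graph}
Suppose that $\lambda_n^\pm\neq0$ for $2\leq n\leq N$. Then $b_n^s=P_n^s(a)$ for a $\bQ_p$-linear combination $P_n^s$ of brackets of type $(n,s)$. The map $\loc_p$ is a closed immersion, and its image is the subscheme of all $u\in\Lh^4$ with
\begin{equation}\label{eq:graph}
B_n^s(u)=P_n^s(A(u))\qquad(1\leq n\leq N,\ s=\pm).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:free}, $\Lg_n$ is spanned by the brackets of total degree $n$ in the $a_m^\pm$. By \eqref{eq:signs}, such a bracket with $k\geq1$ entries has eigenvalue $(-1)^{n+k}$ under $\sigma_+$ and $s_1\cdots s_k$ under $\sigma_i$. The joint eigenspace containing $b_n^s$ is therefore spanned by the brackets of type $(n,s)$.

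By freeness, $\xi\mapsto(\xi(a_n^s))_{n,s}$ is an isomorphism from the scheme $\Hom_{\gr}(\Lg,\Lh)$ to the affine space $\prod_{n,s}\Lh_n$. The point $\loc_p(\xi)$ has coordinates $A_n^s=\xi(a_n^s)$ and $B_n^s=\xi(b_n^s)=P_n^s(\xi(a))$. So $\loc_p$ is the graph embedding $A\mapsto(A,P(A))$.
\end{proof}

\subsection{Depths 1 to 4}\label{sec:readoff}
Make the assumptions of Theorem~\ref{thm:main} and let $u_j=\ell(z_j)$. We show that the degree-$n$ equations in \eqref{eq:graph} are the system (E$n$), given the equations of lower degree. Put $d=[a_1^+,a_1^-]$. The brackets of each type are spanned by the entries of the following table, in which we use that $[a_1^+,[a_1^-,d]]=[a_1^-,[a_1^+,d]]$ by the Jacobi identity.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
n&s=+&s=-\\\hline
1&\text{none}&\text{none}\\
2&\text{none}&d\\
3&[a_1^+,a_2^+],\ [a_1^-,a_2^-]&[a_1^-,a_2^+],\ [a_1^+,a_2^-]\\
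4&[a_1^+,a_3^+],\ [a_1^-,a_3^-],&[a_1^-,a_3^+],\ [a_1^+,a_3^-],\ [a_2^+,a_2^-],\\
&[a_1^+,[a_1^-,d]]&[a_1^-,[a_1^-,d]],\ [a_1^+,[a_1^+,d]]
\end{array}
\]

\emph{Depth 1.} The equations are $B_1^\pm=0$, which is \eqref{E1}. They give $A_1^\pm=2X^\pm e_0+2(Y_1\pm Y_3)e_1$, and hence
\begin{equation}\label{eq:brackets}
[A_1^+,A_1^-]=-8\Delta e_2,\qquad[A_1^\pm,e_m]=2X^\pm e_{m+1}\quad(m\geq1).
\end{equation}

\emph{Depth 2.} The equation $B_2^+=0$ is the first half of \eqref{E2}. It gives $B_2^-=2De_2$ and $A_2^\pm=2Z^\pm e_2$. By \eqref{eq:brackets}, the equation for $B_2^-$ reads $D=c_2\Delta$ for a constant $c_2$. The $S$-integral point $\beta$ has conjugates $\beta,\beta,-\beta^{-1},-\beta^{-1}$, and $1-\beta=-\sqrt2$. At this point $D=2L_2(\beta)$ and $\Delta=-\log2\log\beta$, so
\[ c_2=-\frac{2L_2(\beta)}{\log2\,\log\beta}\neq0. \]

\emph{Depth 3.} The $e_3$-coefficients of $B_3^\pm$ are the left-hand sides of \eqref{E3}. Since $[A_1^s,A_2^t]=4X^sZ^te_3$, the row $n=3$ of the table gives the right-hand sides.

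\emph{Depth 4.} The $e_4$-coefficients of $B_4^\pm$ are the left-hand sides of \eqref{E4}. We have $A_3^\pm=W^\pm e_3$ and $\Delta=D/c_2$, so
\[ [A_1^s,A_3^t]=2X^sW^te_4,\qquad[A_2^+,A_2^-]=0,\qquad[A_1^s,[A_1^t,[A_1^+,A_1^-]]]=-\frac{32}{c_2}X^sX^tDe_4. \]
Thus the row $n=4$ gives the right-hand sides.

The identity $b_n^s=P_n^s(a)$ takes place in $\Lg_n$, which does not depend on $N\geq n$, so the same constants serve for every $N\leq4$. This proves the description of the loci in Theorem~\ref{thm:main}.\qed

\begin{remark}
Proposition~\ref{prop:graph} also explains the exceptional points of \cite[Theorem~4.8]{KLL26}. For a quadruple $(\mu,\mu^{-1},\nu,\nu^{-1})$ of nontrivial roots of unity, all $B_n^\pm$ vanish and all $A_n^\pm$ commute. Both sides of \eqref{eq:graph} are then zero, in every depth to which the proposition applies.
\end{remark}

\section{The coefficients and the non-vanishing assumptions}\label{sec:constants}

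It remains to prove the two supplementary assertions of Theorem~\ref{thm:main}.

\subsection{Special values of polylogarithms}
Fix a branch of the logarithm. We use the following identities of Coleman \cite[\S6]{Col82} (see also \cite{Woj91}), for $n=2,3$:
\begin{gather}
L_n(x^{-1})=(-1)^{n+1}L_n(x),\quad L_n(x^2)=2^{n-1}\bigl(L_n(x)+L_n(-x)\bigr),\quad L_2(1-x)=-L_2(x),\label{eq:basic}\\
L_2(x)-L_2(y)=L_2\Bigl(\frac xy\Bigr)+L_2\Bigl(\frac{1-x^{-1}}{1-y^{-1}}\Bigr)+L_2\Bigl(\frac{1-y}{1-x}\Bigr).\label{eq:five}
\end{gather}
Recall also that $L_3$ extends continuously to $\bP^1(\bQ_p)$, with $L_3(0)=L_3(\infty)=0$, and that a Coleman function with zero derivative is constant; see \cite{Col82} and \cite[\S2]{BdJ03}. Put $C=L_3(1)$. By \eqref{eq:basic},
\begin{equation}\label{eq:C}
-\tfrac34C=L_3(-1)=8L_3(i)=32\lambda_3^+.
\end{equation}

The next lemma consists of Landen's equation and a special case of the Spence--Kummer equation. Such classical identities are known to carry over to the $p$-adic setting \cite{Woj91}; we include the verification.

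\begin{lemma}\label{lem:trilog}
We have $L_3(x)+L_3(1-x)+L_3(1-x^{-1})=C$ and $3L_3(\beta^2)-2L_3(-\beta^2)=\frac{11}4C$.
\end{lemma}

\begin{proof}
Differentiating the definition gives $\rd L_3=\frac12L_2\,\rd\log-\frac16\log\,\rd L_2$. So for rational functions $f_k$, the sum $\sum m_kL_3(f_k)$ is constant whenever the tensor $\sum m_kL_2(f_k)\otimes\log f_k$ vanishes. For the first identity this tensor is $L_2(x)\otimes\bigl(\log x-\log(1-x)+\log(1-x^{-1})\bigr)=0$, and $x\to0$ gives the constant.

For the second, put $t=\frac{1+x}{1-x}$ and $f(x)=L_3(-x^2)-2L_3(x)-2L_3(-x)$, and consider
\[ F(x)=f(x)+f(t)-2L_3(-xt)-2L_3(x/t). \]
Its tensor is twice
\begin{align*}
&\bigl(L_2(-x^2)-L_2(x)-L_2(-x)-L_2(-xt)-L_2(x/t)\bigr)\otimes\log x\\
{}+{}&\bigl(L_2(-t^2)-L_2(t)-L_2(-t)-L_2(-xt)+L_2(x/t)\bigr)\otimes\log t.
\end{align*}
This vanishes by \eqref{eq:five} for the pairs $(x,-1/x)$ and $(t,-1/t)$. Hence $F$ is constant, equal to $F(0)=f(1)=-\frac54C$. At $x=\beta^{-1}$ we have $t=\beta$, and \eqref{eq:basic} gives $F=2L_3(-\beta^2)-3L_3(\beta^2)+\frac32C$.
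\end{proof}

\subsection{Determining the coefficients}

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:main}, the six points listed there determine the constants in \eqref{E2}--\eqref{E4}.
\end{proposition}

\begin{proof}
Write $z=2^r\beta^t$ and $1-z=2^{r'}\beta^{t'}$ in $\cO_{K,S}^\times\otimes\bQ$. At the point $z$ we then have
\[ X^+=2r\log2,\qquad X^-=2t\log\beta,\qquad\Delta=2(rt'-tr')\log2\log\beta. \]
The identities $(1+\zeta)(1-\zeta)=1-i$ and $(1+\zeta)/(1-\zeta)=i\beta$ give the table below, which also shows that the six points are $S$-integral.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
z&1-z&(r,t)&(r',t')&rt'-tr'\\\hline
2&-1&(1,0)&(0,0)&0\\
1-\zeta&\zeta&(\frac14,-\frac12)&(0,0)&0\\
1-\zeta\beta=-\zeta(1+\zeta)&\zeta\beta&(\frac14,\frac12)&(0,1)&\frac14\\
1-i\beta=-2\zeta/(1-\zeta)&i\beta&(\frac34,\frac12)&(0,1)&\frac34\\
\beta^2&-2\beta&(0,2)&(1,1)&-2\\
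-\beta^2&2\sqrt2\,\beta&(0,2)&(\frac32,1)&-3
\end{array}
\]
The point $1-i\beta$ determines $c_2$. Since $c_2\neq0$, the value of $D$ is a fixed nonzero multiple of the last column.

\emph{Depth 3.} For $(x,y)=(\zeta\beta,\zeta^{-1}\beta)$, the arguments on the right of \eqref{eq:five} are $i,\zeta,-\zeta$, so that side equals $3\lambda_2^+$. For $(x,y)=(i\beta,-i\beta)$ they are $-1,\zeta,-\zeta^{-1}$, and it equals $\lambda_2^-$. These are the values of $Z_2-Z_1$ at the point $1-x$, and replacing $\zeta$ by $-\zeta$ gives those of $Z_4-Z_3$. As $2Z^\pm=(Z_1-Z_2)\pm(Z_3-Z_4)$, we obtain
\[ (Z^+,Z^-)=(-3\lambda_2^+,0)\ \text{ at }1-\zeta\beta,\qquad(Z^+,Z^-)=(0,-\lambda_2^-)\ \text{ at }1-i\beta. \]
Both points have $X^+X^-\neq0$. So the first determines $c_{3,1},c_{3,3}$ and the second determines $c_{3,2},c_{3,4}$.

\emph{Depth 4.} We have $C\neq0$ by \eqref{eq:C}. The first identity of Lemma~\ref{lem:trilog}, for $x=-1$ and $x=\pm\zeta$, gives $W^+=\frac72C\neq0$ at the point $2$ and $W^-=-\lambda_3^-\neq0$ at the point $1-\zeta$. Hence the first equation of \eqref{E4}, taken at $2$, $1-\zeta$ and $1-i\beta$ in turn, determines $c_{4,1}$, $c_{4,2}$ and $c_{4,3}$.

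At $\beta^2$ and $-\beta^2$ the second equation involves only $c_{4,4}$ and $c_{4,6}$. These two points have the same $X^-\neq0$, their values of $D$ are nonzero and in the ratio $2:3$, and $W^+=4L_3(\pm\beta^2)$. The determinant of this $2\times2$ system is thus a nonzero multiple of $3L_3(\beta^2)-2L_3(-\beta^2)=\frac{11}4C\neq0$. Finally, $1-\zeta$ determines $c_{4,5}$, and then $1-i\beta$ determines $c_{4,7}$.
\end{proof}

\subsection{The period conjecture}
The $p$-adic period conjecture \cite[Conjecture~2.2.11]{DC20} asserts that evaluation at $\eta_1$ is injective on the $\bQ$-algebra $\cO(U)$. The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
The $p$-adic period conjecture implies that $L_2(\beta)\neq0$ and that $\lambda_n^\pm\neq0$ for all $n\geq2$.
\end{proposition}

\begin{proof}
For $z\in X(\cO_{K,S})$, the $e_n$-coefficient $\phi_{z,n}$ of $\xi_z$ is a $\bQ$-linear form on $\Lie U$, and $\phi_{z,n}\circ\log\in\cO(U)$ takes the value $L_n(z)$ at $\eta_1$. So it is enough to show that the forms $\phi_{\beta,2}$ and $\phi_{\zeta,n}\pm\phi_{-\zeta,n}$ are nonzero.

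For the first, $\xi_\beta([a_1^+,a_1^-])=8\log2\log\beta\,e_2\neq0$ by \eqref{eq:brackets}, which used no non-vanishing assumption. The forms $\phi_{\pm\zeta,n}$ are the cyclotomic classes in $\Ext^1(\bQ(0),\bQ(n))$. Up to a nonzero factor depending only on $n$, their Hodge realisations are $\Li_n(\pm e^{\pi i/4})\in\bC/(2\pi i)^n\bQ$; see \cite{Del89} and \cite[Proposition~V.2.1]{HW12}. The sum and the difference of these two complex numbers are
\[ 2^{1-n}\sum_{k\geq1}\frac{i^k}{k^n}\qquad\text{and}\qquad2\sum_{k\geq1\text{ odd}}\frac{e^{\pi ik/4}}{k^n}. \]
In the real part and in the imaginary part of each series, the first nonzero term outweighs all the others together, because $\sum_{k\geq2}k^{-n}<1$. So neither number is real or purely imaginary, and neither lies in $(2\pi i)^n\bQ$.
\end{proof}

\begin{thebibliography}{CDCL26}

\bibitem[BdJ03]{BdJ03} A.~Besser and R.~de Jeu, \emph{The syntomic regulator for the $K$-theory of fields}, Ann. Sci. École Norm. Sup. (4) \textbf{36} (2003), 867--924.

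\bibitem[Bor74]{Bor74} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. École Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Bro17]{Bro17} F.~Brown, \emph{Integral points on curves, the unit equation, and motivic periods}, arXiv:1704.00555.

\bibitem[CU13]{CU13} A.~Chatzistamatiou and S.~Ünver, \emph{On $p$-adic periods for mixed Tate motives over a number field}, Math. Res. Lett. \textbf{20} (2013), 825--844.

\bibitem[Col82]{Col82} R.~F.~Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

\bibitem[CDC20]{CDC20} D.~Corwin and I.~Dan-Cohen, \emph{The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory I}, Int. J. Number Theory \textbf{16} (2020), 1859--1905.

\bibitem[CDCL26]{CDCL26} D.~Corwin, I.~Dan-Cohen and M.~Lüdtke, \emph{Mixed Tate Chabauty--Kim beyond the polylog quotient}, arXiv:2610.25365.

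\bibitem[DC20]{DC20} I.~Dan-Cohen, \emph{Mixed Tate motives and the unit equation II}, Algebra Number Theory \textbf{14} (2020), 1175--1237.

\bibitem[DCW16]{DCW16} I.~Dan-Cohen and S.~Wewers, \emph{Mixed Tate motives and the unit equation}, Int. Math. Res. Not. (2016), no.~17, 5291--5354.

\bibitem[Del89]{Del89} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over~$\bQ$, MSRI Publ. \textbf{16}, Springer, 1989, 79--297.

\bibitem[DG05]{DG05} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. École Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem[Had11]{Had11} M.~Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. \textbf{160} (2011), 503--565.

\bibitem[HW12]{HW12} A.~Huber and J.~Wildeshaus, \emph{Classical polylogarithm}, abstract of lectures at the workshop on polylogs (Essen, 1997), arXiv:1210.2358.

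\bibitem[Kim05]{Kim05} M.~Kim, \emph{The motivic fundamental group of $\bP^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. \textbf{161} (2005), 629--656.

\bibitem[KLL26]{KLL26} M.~Kim, X.~Li and M.~Lüdtke, \emph{Nonabelian Chabauty for the thrice-punctured line over cyclotomic fields}, arXiv:2609.01128.

\bibitem[LL26]{LL26} X.~Li and M.~Lüdtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

\bibitem[Woj91]{Woj91} Z.~Wojtkowiak, \emph{A note on functional equations of the $p$-adic polylogarithms}, Bull. Soc. Math. France \textbf{119} (1991), 343--370.

\end{thebibliography}

\end{document}
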